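\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fitt}{\operatorname{Fitt}}

\begin{document}
\title[Quotient geometry of finite equivalence relations]{On the quotient geometry of\\ finite equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar asked whether every finite scheme-theoretic equivalence relation has a geometric quotient.
We show that in characteristic zero the answer is no, already on affine $3$-space.
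In fact, any closed subset of codimension at least $2$ in an affine variety is collapsed to a single point by the invariants of some such relation.
We also show that divisors in normal affine varieties are never contracted, and that the quotient always exists for normal quasi-projective surfaces.
\end{abstract}

\maketitle

\section{Introduction}

All schemes below are defined over an algebraically closed field $k$ of characteristic zero, and equivalence relations are scheme-theoretic.
A finite equivalence relation on an affine variety $\Spec S$ has a geometric quotient exactly when $S$ is a finite module over the ring $R$ of invariant functions.
We show that $R$ can instead be nonnoetherian: although every equivalence class is finite, a whole subvariety of $\Spec S$ may become one point of $\Spec R$.

The model for this behavior is Beil's description of the center of a nonnoetherian dimer algebra \cite{B1}.
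There the reduced center is compared with a finitely generated overring, called a depiction, which agrees with it away from one closed point of positive geometric dimension (Definition \ref{depiction}).
In the same way, we do not compute $R$, but trap it between two rings of the form $k + (\text{an ideal of } S)$.

\begin{Theorem} \label{main} (Theorems \ref{examples}, \ref{collapse}, \ref{divisors}, \ref{surfaces}.)
\begin{enumerate}
\item The equations
\begin{equation} \label{example}
\begin{gathered}
a'^2 = a^2, \qquad b'^2 = b^2, \qquad a'^3 + b'^3 = a^3 + b^3,\\
c' = c + (a^3+b^3)(ab' - a'b)
\end{gathered}
\end{equation}
define a finite equivalence relation on $\mathbb{A}^3$ that has no geometric quotient.
There are also such relations on $\mathbb{P}^2 \times \mathbb{P}^1$, on an integral affine surface, and on a nonreduced affine curve.
\item Let $S$ be a finitely generated domain, and let $I$ be a radical ideal of height at least $2$ with $\dim S/I \geq 1$.
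Then there is a finite equivalence relation on $\Spec S$, trivial away from the zero locus of $I$, whose invariant ring $R$ satisfies
$$k + I^m \subseteq R \subseteq k + I$$
for some $m$.
The ring $R$ is nonnoetherian, is depicted by $S$, and has exactly one closed point of positive geometric dimension.
In particular, every affine variety of dimension at least $3$ carries a finite equivalence relation with no geometric quotient.
\item These bounds are sharp.
The invariants of a finite equivalence relation on a normal affine variety contract no divisor.
The geometric quotient exists for every finite equivalence relation on a normal quasi-projective surface, or on a reduced affine curve.
\end{enumerate}
\end{Theorem}

The existence of quotients of affine schemes by finite \textit{flat} equivalence relations goes back to Grothendieck; see \cite{G}.
Relations that arise from gluing, such as the one that recovers a variety from its normalization, are rarely flat.
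Koll\'ar proved that in positive characteristic the quotient nevertheless exists \cite[Theorem 6]{K}, and Witaszek reduced the case of mixed characteristic to that of characteristic zero \cite{W}.
In characteristic zero, the quotient is known to exist for pinchings \cite{F}, for reduced relations of pure top dimension on normal varieties \cite[Lemma 21]{K}, and for toric relations on affine toric varieties \cite{Ra}.

Two kinds of pathology were known.
First, if transitivity is only required of field-valued points, then the invariants can be nonnoetherian \cite[Section 2]{K}; the typical ring is
$$k[x,y^2,y^3] \cap k[x+y,y^2,y^3] = k + y^2k[x,y].$$
Second, a scheme-theoretic relation can be strictly smaller than the fiber product over its quotient.
Raicu gave such an example on $\mathbb{A}^2$ \cite[Appendix]{K}, and a related failure of descent had been found by Venken \cite{V}.
Neither pathology settles the following problem, posed in \cite[Question 9]{K}, to which we know of no earlier answer:
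\begin{center}
\textit{Does every finite scheme-theoretic equivalence relation\\ have a geometric quotient?}
\end{center}

Our counterexamples start from a variant of the cocycle in Raicu's example.
Raicu sets the cocycle equal to zero.
We use it instead as the time parameter of a flow in additional coordinates.
The motion is infinitesimal, so the relation stays finite, but along a subvariety of codimension $2$ it forces each invariant to be constant on entire flow lines.
The proof of part (3) rests on showing that no such cocycle exists in codimension $1$ on a normal variety.

\section{Preliminary definitions}

Products and unadorned tensor products are taken over $k$.
Varieties are irreducible, while curves and surfaces are only assumed to be equidimensional.
The closed subscheme defined by an ideal $I$ is written $\mathcal{Z}(I)$.

\subsection{Equivalence relations and geometric quotients}

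\begin{Definition} Let $X$ be a separated noetherian $k$-scheme.
\begin{itemize}
\item An \textit{equivalence relation} on $X$ is a closed subscheme $E \subseteq X \times X$ such that $E(T)$ is an equivalence relation on the set $X(T)$ for every $k$-scheme $T$.
It is \textit{finite} if the projections $s,t: E \to X$ are finite.
\item A function or morphism $q$ on $X$ is \textit{invariant} if $qs = qt$.
\item A \textit{geometric quotient} is a finite invariant morphism from $X$ to an algebraic space, which is universal among invariant morphisms, and whose geometric fibers are the equivalence classes \cite[Definition 4]{K}.
\item Two points of $X$, closed or not, are \textit{equivalent} if they are the images under $s$ and $t$ of a point of $E$.
A subset of $X$ is \textit{saturated} if it is a union of equivalence classes.
\end{itemize}
\end{Definition}

Suppose $E$ is finite.
Then each class is finite, equivalent points have closures of equal dimension, and the saturation of a closed set is closed.
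Furthermore, $E$ restricts to a finite equivalence relation on each closed subscheme, and on each saturated open subscheme.

\begin{Notation}
If $X = \Spec S$, we write $E = \Spec P$, and also use $s,t$ for the two maps $S \to P$.
Reflexivity and transitivity give homomorphisms
$$\varepsilon: P \to S, \qquad \Delta: P \to P \otimes_S P, \quad s(f)t(g) \mapsto s(f) \otimes t(g),$$
where $S$ acts on the first factor by $t$ and on the second by $s$.
Elsewhere $P$ is an $S$-module by $s$, unless we say otherwise.
Set
$$\delta f := t(f) - s(f), \qquad S^E := \ker \delta.$$
Then
\begin{equation} \label{leibniz}
\delta(fg) = s(f)\, \delta g + t(g)\, \delta f.
\end{equation}
Let $A$ be a localization of $S$ whose spectrum is saturated.
The localizations of $P$ obtained from $A$ by $s$ and by $t$ have the same primes, and so coincide.
This ring, denoted $P_A$, defines a finite equivalence relation on $\Spec A$, whose invariant ring we denote by $A^E$.
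\end{Notation}

\begin{Lemma} \label{flat}
If $P$ is finite and locally free over $S$, then $S$ is finite and faithfully flat over $S^E$, and $P = S \otimes_{S^E} S$.
\end{Lemma}

\begin{proof}
This is \cite[Th\'eor\`eme 4.1]{G}.
\end{proof}

\begin{Lemma} \label{criterion}
Let $E$ be a finite equivalence relation on a scheme $X$ of finite type.
\begin{enumerate}
\item If $X = \Spec S$ has a finite invariant morphism to an algebraic space, then $S$ is finite over $S^E$.
\item If $X$ is covered by saturated affine open sets $\Spec S$ with $S$ finite over $S^E$, then the geometric quotient exists and is a scheme.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Replace the target by the scheme-theoretic image.
An algebraic space that admits a finite surjection from an affine scheme is affine \cite[Theorem 8.1]{Ry}.
Thus $S$ is finite over a ring of invariant functions.

(2) We recall the argument of \cite[Lemma 17]{K}.
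The ring $S^E$ is finitely generated by the Artin--Tate lemma, and its formation commutes with flat base change over $S^E$.
Over a strict henselization of $S^E$, the scheme $\Spec S$ is a disjoint union of local schemes.
The idempotent supported on those whose closed points form one class is invariant, and therefore equals $1$.
So the geometric fibers are the classes.
Hence $\Spec S^E$ is the topological quotient equipped with the sheaf of invariant functions, and this remains true after \'etale base change.
The universal property follows, and these local quotients glue.
\end{proof}

\subsection{Depictions and points of positive dimension}

\begin{Definition} \label{depiction} \cite[Definition 3.1]{B2}
Let $R$ be a subalgebra of a finitely generated domain $S$.
\begin{itemize}
\item $S$ is a \textit{depiction} of $R$ if $\Spec S \to \Spec R$ is onto, and the maximal ideals $\mathfrak{n}$ of $S$ with $R_{\mathfrak{n} \cap R}$ noetherian are exactly those with $R_{\mathfrak{n} \cap R} = S_{\mathfrak{n}}$, there being at least one.
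\item The \textit{geometric dimension} of a prime $\mathfrak{p}$ of $R$ is $\dim R - h$, where $h$ is the least height of a prime lying over $\mathfrak{p}$ in any depiction of $R$.
\end{itemize}
\end{Definition}

The next lemma isolates the part of the geometry in \cite{B1, B2} that we will use.

\begin{Lemma} \label{trap}
Let $S$ be a finitely generated domain, $I$ a nonzero ideal with $\dim S/I \geq 1$, and $R$ an algebra with $k + I^m \subseteq R \subseteq k + I$.
Then $S$ is not finite over $R$, and $R$ is nonnoetherian and depicted by $S$.
Moreover, $\mathfrak{m} := R \cap I$ is the only closed point of $\Spec R$ of positive geometric dimension.
\end{Lemma}

\begin{proof}
We have $R/\mathfrak{m} = k$, and $R_f = S_f$ for each $f \in I^m$.
A prime of $R$ that contains $I^m$ contains $\mathfrak{m}^m$, and so equals $\mathfrak{m}$.
Thus $\Spec S \to \Spec R$ sends $\mathcal{Z}(I)$ to $\mathfrak{m}$, and is an isomorphism between their complements.
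Since $\dim R \leq \operatorname{trdeg}_k R$, it follows that $\dim R = \dim S$.

The $R_{\mathfrak{m}}$-module $S_{\mathfrak{m}}$ is not finite, because its quotient $S/I$ is infinite dimensional over $R/\mathfrak{m}$.
But it is isomorphic to the ideal $fS_{\mathfrak{m}}$ of $R_{\mathfrak{m}}$, for any nonzero $f \in I^m$.
Therefore $R_{\mathfrak{m}}$ is nonnoetherian, and $S$ is a depiction.
The geometric dimension of $\mathfrak{m}$ is then at least $\dim S/I$.

At any other closed point, the local ring of $R$ is noetherian of dimension $\dim R$.
It therefore equals the local ring of any depiction at any maximal ideal above that point, and the geometric dimension is zero.
\end{proof}

\section{Proof of main theorem}

We begin with the cocycle.
Set $w := a^3 + b^3$ and $w' := a'^3 + b'^3$.
Let $E_0$ be the relation on $\mathbb{A}^2$ of having the same image under $(a^2,b^2,w)$.
Its coordinate ring is the graded ring
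$$P_0 := k[a,b,a',b']/(a^2 - a'^2,\ b^2 - b'^2,\ w - w').$$
Set
$$u := a^2, \qquad v := b^2, \qquad \varphi := w\,(ab' - a'b) \in P_0.$$

\begin{Lemma} \label{cocycle} \
\begin{enumerate}
\item If $p,p',p'' \in \mathbb{A}^2(T)$ are $E_0$-equivalent, then
$$\varphi(p,p') + \varphi(p',p'') = \varphi(p,p'').$$
In particular, $\varphi(p,p) = 0$ and $\varphi(p',p) = -\varphi(p,p')$.
\item There is a linear map $\ell: P_0 \to k$ that vanishes outside degree $5$, vanishes on $k[a,b]$ and on $k[a',b']$, and satisfies $\ell(\varphi) = 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The functions $u,v,w$ take the same values at the three points.
The difference of the two sides is
$$\det \begin{pmatrix} w & a & b \\ w & a' & b' \\ w & a'' & b'' \end{pmatrix}.$$
This vanishes, since the first column is $u$ times the second plus $v$ times the third.

(2) The ring $k[a,b,a',b']/(a^2 - a'^2, b^2 - b'^2)$ has a basis consisting of the products of $u^iv^j$ with the squarefree monomials in $a,b,a',b'$.
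Define
$$\ell(u\, aa'b') = \ell(v\, abb') = 1, \qquad \ell(u\, aba') = \ell(v\, ba'b') = -1,$$
and let $\ell$ vanish on all other basis elements.
Clearly $\ell$ vanishes on $k[a,b]$ and $k[a',b']$.

To see that $\ell$ descends to $P_0$, we multiply
$$w - w' = u(a - a') + v(b - b')$$
by each basis element $g$ of degree $2$.
Only the terms whose squarefree factor has degree $3$ matter.
There are none if $g$ is $u$ or $v$, and otherwise they are as follows:
$$\begin{array}{c|c@{\qquad\quad}c|c}
g & \text{terms} & g & \text{terms}\\ \hline
ab & -u\,aba' - v\,abb' & a'b' & u\,aa'b' + v\,ba'b'\\
ab' & -u\,aa'b' + v\,abb' & ba' & u\,aba' - v\,ba'b'\\
aa' & v\,aba' - v\,aa'b' & bb' & u\,abb' - u\,ba'b'
\end{array}$$
In each case $\ell$ gives zero.
The corresponding terms of $\varphi = (ua + vb)(ab' - a'b)$ are $-u\,aba' + v\,abb'$, and so $\ell(\varphi) = 2$.
\end{proof}

Set $\bar{P}_0 := P_0/\big((a,b)^6 + (a',b')^6\big)$.
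The map $\ell$ factors through $\bar{P}_0$, and $\varphi$ is nilpotent in $\bar{P}_0$.
Thus a derivation $\theta$ of a $k$-algebra $F$ defines an automorphism $\exp(\varphi \theta)$ of $F \otimes \bar{P}_0$.

\begin{Lemma} \label{flow}
Let $f \in F[a,b]/(a,b)^6$ have constant term $f_0 \in F$.
If
$$\exp(\varphi \theta) f(a',b') = f(a,b) \quad \text{in } F \otimes \bar{P}_0,$$
then $\theta f_0 = 0$.
\end{Lemma}

\begin{proof}
Let $f_5$ be the part of $f$ of degree $5$ in $a,b$.
Since $\varphi$ has degree $5$, the degree $5$ part of the equation is
$$f_5(a',b') + \varphi\, \theta f_0 = f_5(a,b).$$
Applying $1 \otimes \ell$ gives $2\, \theta f_0 = 0$.
\end{proof}

\begin{Lemma} \label{extend}
Let $E_W$ be a finite equivalence relation on a closed subscheme $W = \Spec \bar{S}$ of $X = \Spec S$.
Then the scheme-theoretic union $E$ of $E_W$ with the diagonal of $X$ is a finite equivalence relation on $X$, and $S^E$ is the preimage of $\bar{S}^{E_W}$.
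\end{Lemma}

\begin{proof}
Only transitivity needs proof.
Let $P_W$ be the ring of $E_W$, and let $\Omega$ be the kernel of $\varepsilon: P_W \to \bar{S}$.
The ring of $E$ is $P = S \times_{\bar{S}} P_W$.
As an $S$-module by either $s$ or $t$, it is $S \oplus \Omega$; similarly $P_W = \bar{S} \oplus \Omega$.
Hence
$$P \otimes_S P = S \oplus \Omega \oplus \Omega \oplus (\Omega \otimes_{\bar{S}} \Omega),$$
and so the natural homomorphism
$$P \otimes_S P \to S \times (P_W \otimes_{\bar{S}} P_W)$$
is injective.
Consider the map $S \otimes S \to P \otimes_S P$, $f \otimes g \mapsto s(f) \otimes t(g)$.
Its composition with the map to either factor kills the ideal of $E$, because the diagonal and $E_W$ are transitive.
Therefore it kills the ideal of $E$.
\end{proof}

\begin{Theorem} \label{examples}
Let $W := \Spec k[a,b,c]/(a,b)^6$.
\begin{enumerate}
\item The equations (\ref{example}) define a finite equivalence relation on $\mathbb{A}^3$.
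Its restriction to any closed subscheme $X \supseteq W$ has no geometric quotient.
This applies to $\mathbb{A}^3$, to the integral surface $a^6 = b^7$, and to the curve $W$.
\item There is a finite equivalence relation on $\mathbb{P}^2 \times \mathbb{P}^1$, supported on the diagonal, that has no geometric quotient.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The equations define an equivalence relation by Lemma \ref{cocycle}.1.
It is finite since its ring is $P_0[c]$.
By Taylor's formula, an invariant function on $W$ satisfies the hypothesis of Lemma \ref{flow} with $F = k[c]$ and $\theta = \partial/\partial c$.
Thus every invariant function on $X$ is constant on the line $a = b = 0$.
Consequently $\mathcal{O}(X)$ is not finite over its invariants, and Lemma \ref{criterion}.1 applies.

(2) Translations of the $c$-line extend to $\mathbb{P}^1$.
So (\ref{example}) defines a finite equivalence relation on the closed subscheme $\Spec k[a,b]/(a,b)^6 \times \mathbb{P}^1$ of $\mathbb{P}^2 \times \mathbb{P}^1$, and it is supported on the diagonal.
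Its union with the diagonal is a finite equivalence relation, by Lemma \ref{extend} applied on affine charts.
A geometric quotient would be a finite homeomorphism, and would therefore restrict to a finite invariant morphism from the chart $\mathbb{A}^3$ to an open subspace.
But the invariants on this chart are again constant on the line $a = b = 0$, contrary to Lemma \ref{criterion}.1.
\end{proof}

To collapse an arbitrary closed subset, we replace translation by scaling.

\begin{Theorem} \label{collapse}
Let $S$ be a finitely generated domain, and let $I$ be a radical ideal of height at least $2$ with $\dim S/I \geq 1$.
Then there is a finite equivalence relation $E$ on $\Spec S$, equal to the diagonal outside $\mathcal{Z}(I) \times \mathcal{Z}(I)$, such that
$$k + I^m \subseteq S^E \subseteq k + I$$
for some $m$.
Consequently, $E$ has no geometric quotient, and $S^E$ is a nonnoetherian ring, depicted by $S$, with exactly one closed point of positive geometric dimension.
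\end{Theorem}

\begin{proof}
(i) We first construct $E$.
For each $j$, take the union of the components of $\mathcal{Z}(I)$ of dimension at most $j$.
The ideals of the nonempty unions form a chain.
By Noether normalization for a chain of ideals \cite[V.3.1, Theorem 1]{Bo}, $S$ is finite over a polynomial subring $k[x_1, \ldots, x_n]$ which meets each of these ideals in an ideal of the form $(x_1, \ldots, x_h)$.
Comparing dimensions, each minimal prime $\mathfrak{p}$ of $I$ satisfies
\begin{equation} \label{coordinate}
\mathfrak{p} \cap k[x_1, \ldots, x_n] = (x_1, \ldots, x_h), \qquad h = \operatorname{ht} \mathfrak{p} \geq 2.
\end{equation}
Set $a := x_1$, $b := x_2$, and
$$\mathfrak{b}_{\mathfrak{p}} := (a,b)^6 + (x_3, \ldots, x_h).$$
The ideal $\mathfrak{b}_{\mathfrak{p}} S_{\mathfrak{p}}$ is primary to the maximal ideal of $S_{\mathfrak{p}}$.
Choose $m$ so that it contains $I^m$ for each $\mathfrak{p}$.

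The functions $a,b$ are nilpotent on $W := \Spec S/I^m$.
Let $E_W \subseteq W \times W$ be defined by the equations of $E_0$, together with
\begin{equation} \label{scaling}
x'_i = \exp(\varphi)\, x_i, \qquad 3 \leq i \leq n.
\end{equation}
This is an equivalence relation by Lemma \ref{cocycle}.1.
It is finite, since each $x'_i - x_i$ is nilpotent on $E_W$ and $S$ is finite over $k[x_1, \ldots, x_n]$.
Let $E$ be its extension to $\Spec S$ given by Lemma \ref{extend}.
Then $k + I^m \subseteq S^E$.

(ii) Fix a minimal prime $\mathfrak{p}$ of $I$, of height $h$, and set
$$F := k(x_{h+1}, \ldots, x_n), \qquad \Lambda_0 := F[a,b]/(a,b)^6, \qquad \Lambda := S_{\mathfrak{p}}/\mathfrak{b}_{\mathfrak{p}}S_{\mathfrak{p}}.$$
We claim that there is a $\Lambda_0$-linear map $\rho: \Lambda \to \Lambda_0$ with $\rho(1) = 1$.

The completion of $S_{\mathfrak{p}}$ is finite over $O := F[[x_1, \ldots, x_h]]$ and has dimension $h$.
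Thus its quotient by some minimal prime is a finite extension domain of $O$.
Since $O$ is normal and of characteristic zero, the field trace divided by the degree is an $O$-linear map from this domain to $O$ that fixes $1$.
Composing with the quotient map and reducing modulo $\mathfrak{b}_{\mathfrak{p}}$ gives $\rho$.

(iii) We claim that each $f \in S^E$ is constant on $\mathcal{Z}(\mathfrak{p})$.

Let $J \subseteq \Lambda_0 \otimes \Lambda_0$ be the ideal generated by the equations of $E_W$.
Writing $f$ also for its image in $\Lambda$, we have
\begin{equation} \label{inJ}
f \otimes 1 - 1 \otimes f \in J\,(\Lambda \otimes \Lambda).
\end{equation}
Since $J$ vanishes on the diagonal, $f \otimes 1 = 1 \otimes f$ in $\Lambda \otimes_{\Lambda_0} \Lambda$.
Applying $\rho \otimes 1$ shows that $f = \rho(f) \in \Lambda_0$.
Applying $\rho \otimes \rho$ to (\ref{inJ}) then shows that $f \otimes 1 - 1 \otimes f \in J$.

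Let $\theta := \sum_{i > h} x_i\, \partial/\partial x_i$.
By (\ref{scaling}), the homomorphism
$$\Lambda_0 \otimes \Lambda_0 \to F \otimes \bar{P}_0, \qquad g_1 \otimes g_2 \mapsto g_1(a,b) \cdot \exp(\varphi \theta) g_2(a',b'),$$
kills $J$.
Hence $\theta f_0 = 0$ by Lemma \ref{flow}, where $f_0 \in F$ is the residue of $f$ at $\mathfrak{p}$.
But $f_0$ lies in $S/\mathfrak{p}$, and so is integral over $k[x_{h+1}, \ldots, x_n]$.
It is therefore a polynomial.
A polynomial killed by $\theta$ is constant, proving the claim.

(iv) By (\ref{coordinate}), each component of $\mathcal{Z}(I)$ contains a closed point where all the $x_i$ vanish.
Any two such points are equivalent.
Thus the constants in Claim (iii) agree, and $S^E \subseteq k + I$.
The remaining assertions follow from Lemmas \ref{trap} and \ref{criterion}.1.
\end{proof}

An affine variety of dimension at least $3$ contains a curve of codimension at least $2$, so this completes the proof of parts (1) and (2) of Theorem \ref{main}.

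For part (3) we treat the generic points first and the divisors second, as in the inductive plan of \cite[Section 4]{K}.
The new ingredient is Proposition \ref{dedekind}, which controls the nilpotent structure of $E$ along a divisor.

\begin{Lemma} \label{generic}
Let $D$ be a reduced, equidimensional, finitely generated algebra, with total ring of fractions $L$ and normalization $D^{\nu}$.
Let $E$ be a finite equivalence relation on $\Spec D$.
Then $L$ is finite over $L^E$, and the characteristic polynomial over $L^E$ of each $f \in D^{\nu}$ has coefficients in
$$C := D^{\nu} \cap L^E.$$
Consequently, $D^{\nu}$ is finite over $C$, and $C$ is finitely generated.
\end{Lemma}

\begin{proof}
The generic points form a saturated set, and $P_L$ is locally free because $L$ is a product of fields.
By Lemma \ref{flat}, $L$ is finite over $L^E$ and $P_L = L \otimes_{L^E} L$.
In particular $L^E$ is a product of fields, and we form characteristic polynomials over each factor separately.

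The characteristic polynomial of $f$ is that of multiplication by $t(f)$ on the $L$-module $P_L$.
Since $t(f)$ is integral over $s(D)$, its coefficients are integral over $D$, and so lie in $C$.
The idempotents of $L^E$ also lie in $C$.
Thus $D^{\nu}$ is integral over $C$ by Cayley--Hamilton, and the Artin--Tate lemma applies.
\end{proof}

We denote the norm $L \to L^E$ by $\Nm$.

Given a finite equivalence relation $E = \Spec P$ on $\Spec A$, call a unit $\alpha \in P$ \textit{multiplicative} if $\Delta \alpha = \alpha \otimes \alpha$.
Such a unit defines a complex
$$\mathcal{C}(E,\alpha): \quad A \longrightarrow P \longrightarrow P \otimes_A P,$$
with differentials
$$f \mapsto \alpha\, t(f) - s(f), \qquad p \mapsto p \otimes 1 + \alpha \otimes p - \Delta p.$$
Write $H^0(E,\alpha)$ and $H^1(E,\alpha)$ for its cohomology at $A$ and at $P$.
Lemma \ref{cocycle} says that $H^1(E_0,1) \neq 0$.
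The following shows that this cannot happen on a regular semilocal scheme of dimension one.
The induction is analogous to the description of Arf rings by successive blowups \cite{L}.

\begin{Proposition} \label{dedekind}
Let $A$ be a $k$-algebra that is a finite product of semilocal principal ideal domains, none of which is a field.
Let $E = \Spec P$ be a finite equivalence relation on $\Spec A$, and set $B := A^E$.
\begin{enumerate}
\item For each multiplicative unit $\alpha$, we have $H^1(E,\alpha) = 0$, and $H^0(E,\alpha)$ contains a unit of $A$.
\item $A$ is finite over $B$, and $P = A \otimes_B A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $A$ is semilocal and $k$ is infinite, a $k$-subspace of $A$ that generates the unit ideal contains a unit.

We use induction on the length of the torsion submodule of $P$.
If this length is zero, then $P$ is locally free, and (2) is Lemma \ref{flat}.
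In this case $\alpha$ is a descent datum on the module $A$ for the faithfully flat extension $B \subseteq A$, and (1) is faithfully flat descent.
So suppose $P$ has torsion at a closed point $x$, and let $e$ be the dimension of the fiber of the module $P$ at $x$.

(i) We claim that there is a nonzerodivisor $\tau \in A$, vanishing at $x$, such that
$$s(\tau)P = t(\tau)P$$
and $P/\tau P$ is locally free over $A/\tau A$.

The pullbacks of the $A$-module $P$ along $s$ and along $t$ are isomorphic $P$-modules, because both are the ring of the scheme of equivalent triples.
Fitting ideals commute with base change, and so
\begin{equation} \label{fitting}
s(\Fitt_j P)\,P = t(\Fitt_j P)\,P \quad \text{for all } j.
\end{equation}
In particular, the fiber dimension of $P$ is constant on each class.

Suppose $P$ were free at a point $y$ equivalent to $x$.
By going down, a point of $E$ over $(y,x)$ has a generization $\xi$ such that $s(\xi)$ is a generic point.
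Then $t(\xi)$ is the generic point of the component of $x$, and the fiber dimension there is $e$.
This contradicts the presence of torsion at $x$.
So $P$ has torsion, and fiber dimension $e$, at every point of the class of $x$.

At each of these points, $\Fitt_{e-1}P$ is generated by the entries of a presentation matrix on $e$ generators.
It is therefore a nonzero proper ideal, modulo which $P$ is free.
Thus the class of $x$ is an open and closed subscheme $W$ of $\mathcal{Z}(\Fitt_{e-1}P)$.
By (\ref{fitting}), $s^{-1}W = t^{-1}W$ as schemes.
Any generator $\tau$ of the ideal of $W$ has the required properties.

It follows that the restriction $E_W$ has ring $P/\tau P$ and is locally free.
By Lemma \ref{flat} and descent, the conclusions (1) and (2) hold for $E_W$.

(ii) For an $A$-module $M$, let $M[\tau]$ be the kernel of $\tau$ on $M$.
Set $P_1 := P/P[\tau]$; by (i), it does not matter whether $\tau$ acts by $s$ or $t$.
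We claim that
\begin{equation} \label{kernel}
\ker\big(P \otimes_A P \to P_1 \otimes_A P_1\big) = \operatorname{ann}\big(s(\tau) \otimes 1\big),
\end{equation}
and that $E_1 := \Spec P_1$ is an equivalence relation.

By (i), the right side of (\ref{kernel}) is the annihilator of $t(\tau) \otimes 1 = 1 \otimes s(\tau)$.
So it suffices to show that, for finite $A$-modules $M$ and $N$,
$$\ker\big(M \otimes_A N \to M/M[\tau] \otimes_A N/N[\tau]\big) = (M \otimes_A N)[\tau].$$
Both modules are sums of cyclic modules.
For $M = A/\mathfrak{a}$ and $N = A/\mathfrak{b}$, the assertion reads
$$(\mathfrak{a}:\tau) + (\mathfrak{b}:\tau) = (\mathfrak{a} + \mathfrak{b}) : \tau.$$
This holds because locally one of $\mathfrak{a}$, $\mathfrak{b}$ contains the other.

Now let $p \in P[\tau]$.
Then $\varepsilon(p) = 0$ since $\tau$ is a nonzerodivisor, and $\Delta p$ vanishes in $P_1 \otimes_A P_1$ by (\ref{kernel}).
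So $E_1$ is reflexive and transitive.
It is symmetric by (i).

Since $P[\tau]$ is a nonzero torsion module, the induction hypothesis applies to $E_1$.

(iii) We prove (1).
Write $t(\tau) = \beta s(\tau)$ with $\beta \in P$.
By (i), $\beta$ is a unit in $P_1$.
Furthermore,
$$(\Delta \beta)(s(\tau) \otimes 1) = 1 \otimes t(\tau) = (\beta \otimes \beta)(s(\tau) \otimes 1),$$
and so $\beta$ is multiplicative for $E_1$, by (\ref{kernel}).
Multiplication by $\tau$, $s(\tau)$, and $s(\tau) \otimes 1$ on the three terms gives a sequence of complexes
\begin{equation} \label{ses}
0 \to \mathcal{C}(E_1, \alpha \beta) \to \mathcal{C}(E,\alpha) \to \mathcal{C}(E_W,\alpha) \to 0,
\end{equation}
which is exact by (\ref{kernel}).
The outer complexes have $H^1 = 0$.
Hence $H^1(E,\alpha) = 0$, and $H^0(E,\alpha)$ maps onto $H^0(E_W,\alpha)$ with kernel $\tau H^0(E_1,\alpha \beta)$.
This kernel generates $\tau A$, and $H^0(E_W,\alpha)$ generates $A/\tau A$.
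Therefore $H^0(E,\alpha)$ generates the unit ideal.

(iv) We prove (2).
Multiplying $\tau$ by a unit in $H^0(E_1,\beta)$, we may assume that $\tau \in B$ and $\beta = 1$.
Set $B_1 := A^{E_1}$.
Taking $\alpha = 1$ in (\ref{ses}) gives
$$\tau B_1 \subseteq B, \qquad B/\tau B_1 = (A/\tau A)^{E_W}.$$
Thus $A/\tau A$ is finite over $B$.
By induction $A = \sum_j B_1 g_j$ for finitely many $g_j$, and so $\tau A \subseteq \sum_j B g_j$.
Hence $A$ is finite over $B$.

The surjection $A \otimes_B A \to P$ is an isomorphism modulo $\tau$, by (2) for $E_W$.
So an element of its kernel has the form $\tau z$, where $z$ maps into $P[\tau]$.
Then $z$ vanishes in $P_1 = A \otimes_{B_1} A$, and therefore lies in the ideal generated by the elements $g \otimes 1 - 1 \otimes g$ with $g \in B_1$.
These are killed by $\tau$, since $\tau$ and $\tau g$ lie in $B$.
Thus $\tau z = 0$.
\end{proof}

To pass from this semilocal statement to global invariants, we again look for ideals of finitely generated rings that consist of invariants.

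\begin{Theorem} \label{divisors}
Let $S$ be a normal finitely generated algebra of pure dimension $n \geq 1$, let $E$ be a finite equivalence relation on $\Spec S$, and set $R := S^E$.
\begin{enumerate}
\item For each height one prime $\mathfrak{p}$ of $S$, the field $\Frac(S/\mathfrak{p})$ is a finite extension of $\Frac(R/(\mathfrak{p} \cap R))$.
\item If $n \leq 2$, then $S$ is finite over $R$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $K$ be the total ring of fractions of $S$, and set $T := S \cap K^E$.
By Lemma \ref{generic}, $T$ is finitely generated and $S$ is finite over $T$.
A ring of negative dimension is understood to be zero.

(i) For $i = 1,2$, let $N_i \subseteq P$ be the ideal of elements whose support has dimension at most $n-i$, and set
$$\mathfrak{a}_i := \{ f \in T \ | \ s(f)N_i = t(f)N_i = 0 \}.$$
Then $\dim T/\mathfrak{a}_i \leq n - i$.
By (\ref{leibniz}),
\begin{equation} \label{products}
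f,g \in \mathfrak{a}_i \ \text{ and } \ \delta f, \delta g \in N_i \quad \Longrightarrow \quad fg \in R.
\end{equation}
Since $N_1$ is the kernel of $P \to P_K$, we have $\delta T \subseteq N_1$.
Thus $\mathfrak{a}_1^2 \subseteq R$.

Choose a finite saturated set $\Phi$ of height one primes of $S$ that contains $\mathfrak{p}$, contains every height one prime over $\mathfrak{a}_1 S$, and meets each component of $\Spec S$.
Set
$$\mathfrak{r} := \bigcap_{\mathfrak{q} \in \Phi} \mathfrak{q}, \qquad \mathfrak{c} := \mathfrak{a}_1^2 \cap \mathfrak{r} \subseteq R.$$
The primes of $T$ of dimension $n-1$ that contain $\mathfrak{c}$ are precisely the $\mathfrak{q} \cap T$ with $\mathfrak{q} \in \Phi$.

Let $A$ be the semilocalization of $S$ at $\Phi$.
Its spectrum is saturated, and so Proposition \ref{dedekind} applies to $A$ and $B := A^E$.

(ii) Set $\Sigma := T \cap A^{\times}$.
We claim that
\begin{equation} \label{sandwich}
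\mathfrak{c}T_{\Sigma} \subseteq B \subseteq T_{\Sigma}.
\end{equation}
The first inclusion follows from (\ref{leibniz}), since $\delta T_{\Sigma} \subseteq N_1P_A$.

For the second, write $f \in B$ as a fraction with denominator $h \in S \cap A^{\times}$.
The integrality argument of Lemma \ref{generic} shows that $\Nm$ maps $A$ into $A$, and hence units to units.
So $\Nm(h) \in \Sigma$.
By Cayley--Hamilton, $h$ divides $\Nm(h)$ in $S$.
Therefore $\Nm(h) f \in S \cap K^E = T$.

(iii) Set $Q := T_{\Sigma}/\mathfrak{c}T_{\Sigma}$, and denote by $\bar{T}$, $\bar{B}$, $\bar{R}$ the images of $T$, $B$, $R$ in $Q$.
The total ring of fractions of $S/\mathfrak{r}$ is $L := A/\mathfrak{r}A$.
The primes of $Q$ are given by the $\mathfrak{q} \cap T$, and so $Q \to L$ has nilpotent kernel.

By Proposition \ref{dedekind}.2, the image of $B$ in $L$ is a product of fields, and the relation induced on $\Spec L$ has ring $L \otimes_B L$.
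Thus $L^E$ is the image of $B$.
By Lemma \ref{generic}, $(S/\mathfrak{r})^{\nu}$ is finite over the finitely generated algebra $(S/\mathfrak{r})^{\nu} \cap L^E$.
Choose a finitely generated subalgebra $C \subseteq \bar{B}$ that maps onto this algebra, and set
$$D := \bar{T}[C] \subseteq Q.$$
Modulo a nilpotent ideal, $D$ is contained in $(S/\mathfrak{r})^{\nu}$, which is integral over both $T$ and $C$.
Hence $D$ is finite over both $\bar{T}$ and $C$.
In particular, $\dim D = n-1$.

(iv) We claim that $C$ has an ideal $\mathfrak{b}$ such that
\begin{equation} \label{bigideal}
\dim C/\mathfrak{b} \leq n-2 \quad \text{ and } \quad \mathfrak{b}^2 \subseteq \bar{R}.
\end{equation}

Since $D$ is finite over $\bar{T}$, some element of $\Sigma$ multiplies $D$ into $\bar{T}$.
By prime avoidance, $\mathfrak{a}_2$ also meets $\Sigma$.
Taking a product, we obtain $h \in \Sigma$ such that $hD$ lies in the image of $\mathfrak{a}_2$.
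Set $\mathfrak{b} := hD \cap C$.
Since $h$ is a unit in $Q$, it is a nonzerodivisor in $D$.
Thus $\dim C/\mathfrak{b} = \dim D/hD \leq n-2$.

Each element of $\mathfrak{b}$ lifts to some $f \in \mathfrak{a}_2$.
Since $C \subseteq \bar{B}$, we have $f \in B$ by (\ref{sandwich}).
So $\delta f$ lies in $N_1$ and vanishes in $P_A$.
But each point of dimension $n-1$ in the support of $N_1$ lies over $\Phi$, and hence in $\Spec P_A$.
Therefore $\delta f \in N_2$.
The claim now follows from (\ref{products}).

(v) We prove (1).
The image of $C$ in $\Frac(S/\mathfrak{p})$ is a domain $C'$ over which the normalization of $S/\mathfrak{p}$ is finite.
Thus $\dim C' = n-1$, and so $\mathfrak{b}^2$ has nonzero image in $C'$, by (\ref{bigideal}).
This image is an ideal of $C'$ contained in $R/(\mathfrak{p} \cap R)$.
Hence $\Frac C' \subseteq \Frac(R/(\mathfrak{p} \cap R))$, and (1) follows.

(vi) Finally, suppose $n \leq 2$.
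Then $k + \mathfrak{b}^2$ has finite codimension in $C$.
Thus $D$ is integral over $k + \mathfrak{b}^2$, and so $\bar{T}$ is finite over $\bar{R}$.
The kernel of $T/\mathfrak{c} \to \bar{T}$ vanishes at all primes of dimension $n-1$ by (i), and is therefore finite dimensional.
Hence $T/\mathfrak{c}$ is finite over $R$.
Since $\mathfrak{c} \subseteq R$, it follows that $T$ is integral over $R$.
So the finitely generated algebra $S$ is integral, and thus finite, over $R$.
\end{proof}

\begin{Corollary}
Every finite equivalence relation on a smooth affine curve $X$ equals the fiber product $X \times_Y X$ over its geometric quotient $Y$.
\end{Corollary}

\begin{proof}
By Theorem \ref{divisors}.2, $S = \mathcal{O}(X)$ is finite over $R$.
Localize at each maximal ideal of $R$, and apply Proposition \ref{dedekind}.2.
\end{proof}

Thus, among smooth affine varieties, Raicu's example on $\mathbb{A}^2$ also has the least possible dimension.

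\begin{Lemma} \label{opens}
Let $E$ be a finite equivalence relation on a normal quasi-projective surface $X$.
Then each closed point $x$ has a saturated affine open neighborhood.
\end{Lemma}

\begin{proof}
Let $E'$ be the reduced union of the components of $E$ of top dimension.
Call an open set $U$ \textit{stable} if $s^{-1}U \cap E' = t^{-1}U \cap E'$.
Each component of $E'$ is finite and dominant over a component of the normal scheme $X$.
Thus, if $h$ is regular on a stable open set $U$, then so is $\Nm(h)$, and its zero set is $s(E' \cap t^{-1}\mathcal{Z}(h))$.
This set contains $\mathcal{Z}(h)$.
Its complement in $U$ is stable, since the two pullbacks of $\Nm(h)$ agree on $E'$.
The same remarks apply to a smooth curve in place of $X$.

Let $Z$ be the saturation of $x$ and of the images of the remaining components of $E$.
It is closed of dimension at most $1$; we give it the reduced structure.
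Choose a finite saturated set $F \subseteq Z$ of closed points that meets every component of $Z$, and contains $x$, the singular points of $Z$, and the images of the isolated points of $E \cap (Z \times Z)$.
Choose another such set $G \subseteq Z \setminus F$, required only to be finite, saturated, and to meet every one-dimensional component.
Then $Z \setminus G$ is affine.

(i) We first find a stable affine open set $U_1$ with $F \subseteq U_1 \subseteq X \setminus G$.
Since $X$ is quasi-projective, there is an affine open set $U$ with $F \subseteq U \subseteq X \setminus G$.
Let $U' \supseteq F$ be the complement of the saturation of $X \setminus U$.
Choose $h \in \mathcal{O}(U)$ that vanishes on $U \setminus U'$ and at no point of $F$.
Let $U_1 \subseteq U'$ be the locus where $\Nm(h) \neq 0$.
It is stable, contains $F$, and is a principal open subset of the affine scheme $U_h$.

(ii) We next find $\gamma \in \mathcal{O}(Z \setminus G)$ whose nonvanishing locus $Z_1$ is saturated and satisfies $F \subseteq Z_1 \subseteq U_1$.
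The set $(Z \setminus G) \setminus U_1$ is finite and disjoint from $F$.
Choose $h_1 \in \mathcal{O}(Z \setminus G)$ that vanishes on this set, and is congruent to $1$ to order $r$ at each point of $F$.

Let $\gamma$ be the norm of $h_1$ for the relation induced on the smooth curve $Z \setminus (F \cup G)$.
This relation has no isolated points, and so $\mathcal{Z}(\gamma)$ is the saturation of $\mathcal{Z}(h_1)$.
Since $F$ is saturated, the order of vanishing of $\gamma - 1$ along each branch of $Z$ through $F$ tends to infinity with $r$.
For large $r$, $\gamma - 1$ therefore lies in the conductor of $Z$ near $F$.
So $\gamma$ extends to $Z \setminus G$ with value $1$ on $F$, as required.

(iii) Extend $\gamma|_{Z \cap U_1}$ to a function $g$ on $U_1$, and let $U_2 \subseteq U_1$ be the locus where $\Nm(g) \neq 0$.
Then $U_2$ is affine and stable.
Since $Z_1$ is saturated, $U_2 \cap Z = Z_1$.
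Over $X \setminus Z$, the schemes $E$ and $E'$ have the same points.
Therefore $U_2$ is a saturated neighborhood of $x$.
\end{proof}

\begin{Theorem} \label{surfaces}
Let $X$ be a normal quasi-projective surface or a reduced affine curve.
Then every finite equivalence relation on $X$ has a geometric quotient, and the quotient is a scheme.
\end{Theorem}

\begin{proof}
For surfaces, combine Lemma \ref{opens}, Theorem \ref{divisors}.2, and Lemma \ref{criterion}.2.

Let $X = \Spec D$ be a reduced curve, and let $C$ be as in Lemma \ref{generic}.
Since $D^{\nu}/D$ is finite dimensional, $C \cap D$ has finite codimension in $C$.
The map $\delta$ sends $C \cap D$ into the ideal of elements of $P$ with finite support, which is finite dimensional.
Thus $D^E$ has finite codimension in $C$.
Hence $D$ is integral, and so finite, over $D^E$, and Lemma \ref{criterion}.2 applies.
\end{proof}

\begin{Remark}
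The equations (\ref{example}) have integer coefficients, and the formation of invariants commutes with field extension.
They therefore give a counterexample over every field of characteristic zero.
In characteristic $p$, the condition $\partial f_0/\partial c = 0$ no longer forces $f_0$ to be constant, since it is satisfied by $c^p$.
This is consistent with the existence theorem \cite[Theorem 6]{K}.
\end{Remark}

\begin{thebibliography}{Bo}

\bibitem[B1]{B1} C.~Beil, \textit{On the central geometry of nonnoetherian dimer algebras}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[B2]{B2} C.~Beil, \textit{Nonnoetherian geometry}, J. Algebra Appl. \textbf{15} (2016).

\bibitem[Bo]{Bo} N.~Bourbaki, \textit{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[F]{F} D.~Ferrand, \textit{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[G]{G} P.~Gabriel, \textit{Construction de pr\'esch\'emas quotient}, Expos\'e V in Sch\'emas en groupes I (SGA 3), Lecture Notes in Math. \textbf{151}, Springer, 1970.

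\bibitem[K]{K} J.~Koll\'ar, \textit{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, in Current developments in algebraic geometry, MSRI Publ. \textbf{59}, Cambridge Univ. Press, 2012, 227--256.

\bibitem[L]{L} J.~Lipman, \textit{Stable ideals and Arf rings}, Amer. J. Math. \textbf{93} (1971), 649--685.

\bibitem[Ra]{Ra} C.~Raicu, \textit{Affine toric equivalence relations are effective}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3835--3847.

\bibitem[Ry]{Ry} D.~Rydh, \textit{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[V]{V} J.~Venken, \textit{Non effectivit\'e de la descente de modules plats par un morphisme fini d'anneaux locaux artiniens}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971).

\bibitem[W]{W} J.~Witaszek, \textit{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. (2) \textbf{195} (2022), 655--705.

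\end{thebibliography}

\end{document}
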